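\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{\bf Beyond the 1/3-2/3 bound for $N$-free ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite $N$-free ordered set that is not a linear sum of singletons and three-element ordered sets with one comparability. We prove that $P$ has two elements each of which precedes the other in more than $33.5\%$ of the linear extensions. The figure rises to $34\%$ if three elements have the same lower covers or the same upper covers. No computer search is used. We also show that $N$-free ordered sets satisfy the Gold Partition Conjecture.
\end{abstract}

\section{Introduction}

All ordered sets $P=(V,\leq)$ in this paper are finite. We write $\PP(x\prec y)$ for the probability that $x$ precedes $y$ in a uniformly random linear extension of $P$. When an unknown linear extension is sought by comparing pairs, the largest share of the candidates that one comparison is sure to eliminate is the \emph{balance constant}
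\[\delta(P)=\max_{x\neq y}\ \min\{\PP(x\prec y),\PP(y\prec x)\}.\]
The three-element ordered set $T$ with one comparability has $\delta(T)=1/3$. Call $P$ \emph{exceptional} if it is a linear sum of singletons and copies of $T$.

The 1/3-2/3 Conjecture of Kislitsyn \cite{ki}, Fredman and Linial \cite{li} asserts that $\delta(P)\geq 1/3$ unless $P$ is a chain. Linial proved it for width two and Zaguia \cite{za} for $N$-free ordered sets. Weaker bounds for all ordered sets were obtained in \cite{ks,bft,acpp}. Computer-assisted proofs of the conjecture appeared in 2026, and the question now is how far above $1/3$ the non-exceptional ordered sets lie. Building on work of Bai and Chan and of Heilman, Aguilera \cite{ag} proves that they satisfy $\delta(P)>1/3+10^{-8}$. According to \cite{dm}, Aires, Bai, Chan and Heilman have announced a machine-verified proof of $\delta(P)>0.3337$. For small width there is Sah's bound $0.33876\ldots$ at width two \cite{sah}, and Chiang reports $0.335$ at width three (see \cite{ag}).

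An element $y$ is an \emph{upper cover} of $x$, and $x$ a \emph{lower cover} of $y$, if $x<y$ and nothing lies strictly between them. The ordered set is \emph{$N$-free} if it has no four elements whose only comparabilities are three covering relations $a<b$, $c<b$, $c<d$. These ordered sets can have any width. For them we widen the announced margin over $1/3$ from $11/30000$ to $1/600$.

\begin{theorem}\label{main}
Every non-exceptional $N$-free ordered set $P$ has $\delta(P)>0.335$.
\end{theorem}

The proof passes through a stronger bound, with margin $1/150$.

\begin{theorem}\label{three}
If an $N$-free ordered set $P$ has three elements with the same set of lower covers, or three with the same set of upper covers, then $\delta(P)>0.34$.
\end{theorem}

We have not determined the best constant in Theorem \ref{main}. The seven arcs $v_iv_{i+1}$ $(0\leq i\leq3)$ and $v_iv_{i+2}$ $(0\leq i\leq 2)$, ordered along directed paths, form an $N$-free ordered set with balance constant $14/39$, the value found by Saks \cite{sa} at width three. So the best constant lies between $0.335$ and $14/39=0.3589\ldots$.

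Peczarski's Gold Partition Conjecture \cite{pe} strengthens the 1/3-2/3 Conjecture in another direction. It asks for two successive comparisons such that, whatever the answers, $t_0\geq t_1+t_2$, where $t_i$ counts the linear extensions that remain after $i$ answers. (The second comparison may depend on the first answer, and $t_2=t_1$ if nothing is left to ask.) It is known for width two \cite{pe} and up to fourteen elements \cite{gu}. We record that the inequalities of \cite{li,za} quickly give it for our class.

\begin{theorem}\label{gold}
Every $N$-free ordered set other than a chain satisfies the Gold Partition Conjecture.
\end{theorem}

As in \cite{li,za}, we compare one element with the members of a chain. We order the elements by mean position using Gr\"unbaum's inequality, which was applied to this problem in \cite{kl}, and we condition on everything outside a few elements, as is done in \cite{ag}. The main new ingredient is a log-concavity property of $N$-free ordered sets, in the proof of Lemma \ref{shape}. Together with Lemma \ref{resid}, it lets us follow a chain past the places where the order branches.

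\section{Proof of Theorem \ref{three}}

We first fix the language for all three proofs. Adjoin to $P$ a least element $\hat0$ and a greatest element $\hat1$; this affects neither $\delta(P)$ nor $N$-freeness. In an $N$-free ordered set, two elements that share one upper cover share all of them, and dually \cite[Lemma 2]{za}. Hence the elements are the arcs of an acyclic directed multigraph in which $y$ covers $x$ exactly when the head of $x$ is the tail of $y$. Conversely, the arcs of such a graph always form an $N$-free ordered set. We call the vertices \emph{nodes}, and distinct elements with the same tail \emph{siblings}. Let $D(x)$ be the set of elements strictly below $x$.

Choose a uniform point of the polytope of order-preserving maps from $P$ to $[0,1]$. Sorting its coordinates gives a uniform linear extension. \emph{In computations an element stands for its coordinate}, and $\prec$ compares coordinates. The words ``below'' and ``above'' refer to $P$. Let $x^-$ be the largest coordinate of a lower cover of $x$ and $x^+$ the smallest coordinate of an upper cover, with $\hat0^-=0$ and $\hat1^+=1$. Given all other coordinates, the members $x$ of an antichain are independent and uniform on the intervals $[x^-,x^+]$.

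Put $\gamma(r)=r/2$ for $r\leq1$ and $\gamma(r)=1-1/(2r)$ for $r\geq 1$. For siblings $x,y$ put
\[\rho=\rho(x,y)=\frac{x^+-x^-}{y^+-y^-}.\]
Given the other coordinates, the events $y\prec x$, $x^+\prec y$ and $y^+\prec x$ have probabilities $\gamma(\rho)$, $(1-\rho)_+$ and $(1-1/\rho)_+$. Therefore
\begin{equation}\label{sib}
2\PP(y\prec x)=1-\PP(x^+\prec y)+\PP(y^+\prec x).
\end{equation}
If $z$ and $c$ are incomparable and $D(z)\subseteq D(c)$, the conditional distribution function of $z$ is concave on $[c^-,c^+]$. Averaging over $c$ gives Linial's inequality in the form
\begin{equation}\label{swap}
\PP(z\prec c^+)\leq 2\PP(z\prec c)-\PP(z\prec c^-).
\end{equation}

We use three facts from convexity.
\begin{itemize}
\item Marginals of log-concave functions are log-concave \cite{pr}.
\item If $\Phi:\mathbb R^2\to(0,\infty]$ is convex and $k>1$, then $(\int\Phi(s,t)^{-k}dt)^{-1/(k-1)}$ is convex in $s$ \cite{bo}.
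\item Elementary symmetric polynomials are log-concave on the positive orthant \cite{ml}.
\end{itemize}
The next lemma is a form of a theorem of Ball \cite{ba}.

\begin{lemma}\label{ratio}
If positive random variables $A,B$ have joint density $(ab)^{j-1}w(a,b)$ with $w$ log-concave and $j\in\{1,2\}$, then $A/B$ has density $r^{j-1}K(r)^{-2j}$ with $K$ convex (the value $\infty$ is allowed).
\end{lemma}
\begin{proof}
The density is $r^{j-1}\int_0^\infty\Phi(r,t)^{-2j-1}dt$, where $\Phi(r,t)=t\,w(r/t,1/t)^{-1/(2j+1)}$. This $\Phi$ is convex, being a restriction of the perspective of a convex function.
\end{proof}

\begin{lemma}\label{shape}
Let $x,y$ be siblings in an $N$-free ordered set and $\rho=\rho(x,y)$. If $\E(1-\rho)_+\leq0.54$, then $\E(1-\rho)_+\geq1.44\,\E(1-\sqrt\rho)_+$.
\end{lemma}
\begin{proof}
We may assume $\E(1-\rho)_+>0$, so $x$ and $y$ have different heads. Let $I$ be the set of their lower covers, and let $J,J'$ be their respective sets of upper covers. Put $Q=x^-$, $R=x^+$ and $R'=y^+$. Write $\sigma$ for the elementary symmetric polynomial whose degree is one less than its number of arguments. Integrate out the coordinates in $I\cup J\cup J'\cup\{x,y\}$, retaining $Q,R,R'$. The members of $I$ have the same upper covers, and those of $J$, and of $J'$, have the same lower covers. So the resulting density is proportional, on a convex set, to
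\[(R-Q)(R'-Q)\ \sigma\big((Q-z^-)_{z\in I}\big)\,\sigma\big((z^+-R)_{z\in J}\big)\,\sigma\big((z^+-R')_{z\in J'}\big).\]
For example, the first $\sigma$ is the derivative in $Q$ of the volume $\prod_{z\in I}(Q-z^-)$. By acyclicity, each $z^-$ here is $0$ or a maximum of retained variables, and each $z^+$ is $1$ or a minimum of retained variables (possibly $R$ or $R'$). The three $\sigma$-factors are therefore log-concave. Taking a marginal and applying Lemma \ref{ratio}, we find that $\rho$ has density $rK(r)^{-4}$ with $K$ convex.

Let $\rho_m$ have density $6m^2r(m+r)^{-4}$. Then $\E(1-\rho_m)_+=(1+m)^{-2}$ and
\[\E(1-\sqrt{\rho_m})_+=\frac12+\frac1{2(1+m)^2}+\frac m{4(1+m)}-\frac34\sqrt m\arctan\frac1{\sqrt m}.\]
Choose $m$ with $\E(1-\rho_m)_+=\E(1-\rho)_+$; then $m>0.36$. As $K$ is convex, the set where the density of $\rho$ exceeds that of $\rho_m$ is an interval. Put $t=\min\{1,r\}$. There is an affine $\ell$ such that $\sqrt t-\ell(t)$ is nonnegative for $r$ in this interval and nonpositive elsewhere. Integrating it against the difference of the densities gives $\E(1-\sqrt\rho)_+\leq\E(1-\sqrt{\rho_m})_+$.

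Finally, $\E(1-\rho_m)_+/\E(1-\sqrt{\rho_m})_+$ is the mean of $1+\sqrt r$ for the weight $(1-\sqrt r)r(m+r)^{-4}$ on $[0,1]$. Increasing $m$ multiplies the weight by an increasing function of $r$, so this mean increases. At $m=0.36$ it is $0.5406\ldots/0.3728\ldots>1.44$.
\end{proof}

For the rest of this section $P$ is $N$-free and $\delta(P)\leq\beta\leq0.34$. For distinct $x,y$ write $x\lhd y$ if $\PP(y\prec x)\leq\beta$. Exactly one of $x\lhd y$ and $y\lhd x$ holds. By Gr\"unbaum's inequality \cite{gr}, a half-space containing the centroid of a convex body contains at least $1/\mathrm e>\beta$ of its volume. Hence $x\lhd y$ is equivalent to $\E x<\E y$, and $\lhd$ is a linear extension of $P$.

\begin{lemma}\label{resid}
Suppose $c$ has exactly two upper covers $f\lhd f'$, and put $\xi=(f-f')_+/(f'-c^-)$.
\begin{enumerate}[(i)]
\item If $\psi$ is continuous, concave and nondecreasing with $\psi(0)=0$, then
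\[\E\psi(\xi)\leq\int_0^\infty\frac{\beta\,\psi'(t)}{(1+(1-\beta)t)^2}\,dt.\]
\item If $D(z)\subseteq D(c)$, then $\PP(f'\prec z\prec f)<0.118$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{ratio}, $(f'-c)/(f-c)$ has density $K^{-2}$ with $K$ convex. Let $H(s)$ be the probability that it exceeds $s$. Then $1/H$ is convex, $H(0)=1$ and $H(1)\geq1-\beta$. Thus $1/H(s)\leq1+\beta s/(1-\beta)$ on $[0,1]$. Taking $s=1/(1+t)$ gives
\[\PP\big(t(f'-c)<f-f'\big)\leq\frac\beta{1+(1-\beta)t}.\]
When $f'\prec f$, the coordinate $c$ is conditionally uniform on $[c^-,f']$. So the left side is $\E\min\{1,\xi/t\}$. This proves (i) for the functions $\min\{t,\cdot\}$, and every admissible $\psi$ is an increasing limit of nonnegative combinations of these.

(ii) If $z$ is comparable to $f$, then it is below both $f$ and $f'$, and the probability is $0$. Otherwise condition on $f'\prec f$ and on all coordinates except $z,f$. Then $\xi$ is uniform on some $[0,\omega]$. Put $v=(z^+-f')_+/(f'-c^-)$. Since $z^-\leq c^-$, the conditional probability is at most $\E\min\{v,\xi\}/(1+v)$. This is largest at $v=\sqrt{1+2\omega}-1$, where it equals
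\[1-\frac{\sqrt{1+2\omega}-1}{\omega}=\E\big[1-(1+2\xi)^{-1/2}\big].\]
Apply (i) with $\beta=0.34$. With $\kappa=(1-\beta)/(1+\beta)$, the integral is
\[\frac{3\beta}{1+\beta}\Big(\frac23+\kappa-(1+\kappa)\sqrt\kappa\arctan\frac1{\sqrt\kappa}\Big)=0.1178\ldots.\qedhere\]
\end{proof}

\begin{lemma}\label{structure}
At most two elements leave any node. If $a\lhd b$ are siblings, then $b\lhd f$ for every upper cover $f$ of $a$, and $\PP(a^+\prec b)\leq\beta+0.118$.
\end{lemma}
\begin{proof}
We argue by downward induction on the nodes. Let $a$ be the $\lhd$-first element leaving a given node, and let $z$ be any sibling of $a$. Put $c_1=a$ and let $c_{i+1}$ be the $\lhd$-first upper cover of $c_i$. This chain ends at $\hat1$, so $c_i\lhd z\lhd c_{i+1}$ for some $i$. Write $c=c_i$, $f=c_{i+1}$ and $\zeta=\PP(z\prec c^-)$. Note that $z$ is incomparable to $c_1,\dots,c_i$.

By induction $c$ has at most two upper covers. Lemma \ref{resid} therefore gives
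\begin{equation}\label{star}
\PP(c^+\prec y)\leq\beta+0.118\leq0.458\quad\text{if }D(y)\subseteq D(c)\text{ and }y\lhd f.
\end{equation}
Taking $y=z$ and using \eqref{swap}, we get $\zeta\leq0.138$.

We claim that $c$ has no sibling $b\neq z$ with $b\lhd f$. Suppose it has one, and write $\{b,z\}=\{y,y'\}$ with $c\lhd y\lhd y'\lhd f$. Let $\PP'$ and $\E'$ denote conditioning on $c^-\prec z$. This is the uniform measure for the $N$-free ordered set obtained by moving the tail of $z$ to the tail of $c$, in which $c,y,y'$ are siblings. If $z\prec c^-$, then $y\prec c$ or $y'\prec y$. Hence
\[(1-\zeta)\big(\PP'(y\prec c)+\PP'(y'\prec y)\big)\leq2\beta-\zeta.\]
We have $\gamma(r)+\gamma(r')\geq\min\{1,\sqrt{rr'}\}$. This is clear when $r,r'$ lie on the same side of $1$, and for $r>1\geq r'$ it follows from $\gamma(r)+\gamma(r')=1-(1-rr')/(2r)$. So, with $\rho=\rho(c,y')$ computed in the new ordered set,
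\[(1-\zeta)\,\E'(1-\sqrt\rho)_+\geq1-2\beta\geq0.32.\]
On the other hand, \eqref{star} gives $(1-\zeta)\E'(1-\rho)_+\leq0.458$, and so $\E'(1-\rho)_+\leq0.458/0.862<0.54$. Lemma \ref{shape} now yields $0.458\geq1.44\cdot0.32=0.4608$. This contradiction proves the claim.

Suppose $i\geq2$. By the claim and the induction hypothesis, $c$ has no sibling. Thus $c=c_{i-1}^+$, and \eqref{swap} applied to $c_{i-1}$ gives $\PP(z\prec c)\leq2\zeta$. Applied to $c$, it then gives $\PP(z\prec c^+)\leq\frac32\PP(z\prec c)\leq0.51$, contrary to \eqref{star}. So $i=1$ for every choice of $z$. The claim shows that $z$ is unique, and \eqref{star} gives the last assertion.
\end{proof}

Theorem \ref{three} follows by applying Lemma \ref{structure}, with $\beta=0.34$, to $P$ and to its dual. \qed

\section{Proof of Theorem \ref{main}}

In this section $\beta=0.335$, and $P$ is a counterexample to Theorem \ref{main}. Passing to a linear summand, we assume that $P$, before $\hat0$ and $\hat1$ are adjoined, is neither a singleton, nor $T$, nor a nontrivial linear sum. Then $\hat0$ has two upper covers and $\hat1$ has two lower covers.

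For siblings $a\lhd b$, Lemma \ref{structure} and \eqref{sib} give
\begin{gather}
\PP(a^+\prec b)\leq0.453,\qquad\PP(b^+\prec a)\leq0.123;\label{two}\\
\PP(a^+\prec b)\leq\beta,\quad\PP(b^+\prec a)\leq0.005\quad\text{if $a$ has only one upper cover}.\label{one}
\end{gather}
The dual statements hold too.

Suppose that, after some conditioning, $j$ coordinates are constrained only by the order relations among them and by lying in a common interval. Then their sorted values are distributed as the sorted values of $j$ independent uniform points of that interval, and their relative order is an independent uniform linear extension. We say that they form a \emph{sample of size $j$}. Conditioning on the largest point of a sample leaves a sample of size $j-1$.

Call an element \emph{free} if no other element has the same head.

\begin{lemma}\label{free}
Let $z$ be free, and let $M$ be the minimum of $f^+$ over its upper covers $f$. Condition on the coordinates other than $z$ and its upper covers, and on which of those covers precede $M$. Then $z$ and the covers preceding $M$ form a sample of size $j\in\{2,3\}$ in $[z^-,M]$, whose first two points are $z,z^+$. If $z$ has two upper covers, then $\PP(j=3)\geq0.424$.
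\end{lemma}
\begin{proof}
The upper covers of $z$ have no other lower cover, which gives the first assertion. The second follows from \eqref{two}.
\end{proof}

Among the pairs $y\lhd x$ with a common head, choose one for which $W=x^+=y^+$ has the least mean. Then
\begin{equation}\label{early}
\text{every element $z$ with }\E z^+<\E W\text{ is free.}
\end{equation}
In particular, everything strictly below $x$ or $y$ is free, so $D(x)$ and $D(y)$ are chains. Let $p$ and $q$ be the lower covers of $x$ and $y$ respectively. The duals of \eqref{sib} and \eqref{one} give
\begin{equation}\label{merge}
0.33\leq\PP(y\prec p)\leq0.335,\qquad\PP(x\prec q)\leq0.005.
\end{equation}

\begin{lemma}\label{comparable}
The elements $p$ and $q$ are comparable.
\end{lemma}
\begin{proof}
Suppose not. Then $x$ is not above $q$. Define a set $S$, an upper limit $\Sigma$ and a constant $\lambda$ as follows.
\begin{itemize}
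\item If $y$ has no sibling, let $S=\{q,y\}$, $\Sigma=\infty$ and $\lambda=0.68$.
\item If $y$ has a sibling $s$ with $y\lhd s$, let $S=\{q,y,s\}$, $\Sigma=s^+$ and $\lambda=0.68$.
\item If $y$ has a sibling $s\lhd y$, then $\E s^+<\E y^+$, so $s$ is free. Condition on which upper cover $c$ of $s$ comes first. Let $S=\{q,y,s,c\}$ and $\lambda=0.8$. Let $\Sigma$ be the minimum of $c^+$ and the coordinate of the sibling of $c$, if there is one.
\end{itemize}
Let $F$ be the event $y\prec s^+$, taken to be certain in the first case. We claim that, given the coordinates outside $S\cup\{x\}$,
\begin{equation}\label{lin}
18\,\PP(x\prec q)+\PP(y\prec p)\geq\lambda\,\PP(F).
\end{equation}
On averaging, the left side is at most $0.425$ by \eqref{merge}. The right side is at least $0.68\cdot0.665$ in the first two cases, and at least $0.8\cdot0.547$ in the third, by \eqref{two}. Both numbers exceed $0.425$, so it suffices to prove \eqref{lin}.

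Under the conditioning, $x$ is uniform on $[p,W]$ and independent of $S$. Put $M=\min\{W,\Sigma\}$ and rescale so that $M-q^-=1$. Let $u=M-q$, $d=(M-p)_+$ and $t=\min\{1,d\}$. If $u$ has density $ju^{j-1}$ on $[0,1]$, then $18\,\E(1-u/d)_++\E(1-d/u)_+\geq h_j(t)$, where
\[h_2=7t^2-2t+1,\qquad h_3=5t^3-\tfrac32t+1,\qquad h_4=\tfrac{59}{15}t^4-\tfrac43t+1.\]
(The first expectation is read as $0$ if $d=0$.) On $[0,1]$ we have $h_2>0.85$, $h_3>0.683$ and $h_4>0.56$.

Suppose $\Sigma\leq W$, and put $j=|S|$, $\alpha=W-M$ and $\pi=\PP(y\prec M)$. The density of $u$ is proportional to $(u+\alpha)u^{j-2}$, and the event $y\prec M$ accounts for the term $u^{j-1}$. For $u<d$ the probability that $x\prec q$ is $(d-u)/(d+\alpha)$, and $(u+\alpha)/(d+\alpha)\geq u/d$. So the left side of \eqref{lin} is at least $\pi h_j(t)$. This is enough, since $\PP(F)=\pi$ for $j=3$ and $\PP(F)=2\pi/3$ for $j=4$.

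Suppose $\Sigma>W$. Given that $j$ members of $S$ precede $W$, they form a sample, and the left side of \eqref{lin} is at least $h_j(t)$. This settles the first two cases. In the third put $v=\Sigma-W$. The values $j=4,3,2$ have weights $1/8$, $v/3$, $v^2/4$, and give $F$ the probabilities $2/3$, $1$, $1$. So we need
\[\tfrac18\big(h_4-\tfrac8{15}\big)+\tfrac v3\big(h_3-\tfrac45\big)+\tfrac{v^2}4\big(h_2-\tfrac45\big)\geq0.\]
The first and last brackets are positive, and their product exceeds $0.014$ on $[0,1]$ (its minimum is $0.0151\ldots$, near $t=0.165$). The middle bracket exceeds $-0.117$. Since $0.014/8>(0.117/3)^2$, the inequality follows from the inequality of arithmetic and geometric means.
\end{proof}

\begin{lemma}\label{isT}
The upper covers of $q$ are $p$ and $y$, and the only upper cover of $p$ is $x$.
\end{lemma}
\begin{proof}
If $p$ were equal to or below $q$, then $\PP(x\prec y)\geq1/2$. So $q$ is strictly below $p$, and $y$ has a sibling $a$ equal to or below $p$. As $a^+\prec y^+$, we have $a\lhd y$. By Lemma \ref{structure}, $y\lhd f$ for every upper cover $f$ of $a$. But $p\lhd y$ by \eqref{merge}. Hence $a=p$.

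Suppose $x$ has a sibling $s$. Condition on the coordinates other than $p,x,y,s$, and rescale so that $q=0$ and $W=1$. Then $y$ is uniform on $[0,1]$ and independent of $p,x,s$. Given $W\prec s$, the mean of $p$ is $1/3$. Given $s\prec W$, the density of $p$ is proportional to $(1-p)(\min\{1,s^+\}-p)_+$, which is $(1-p)^2$ times a nonincreasing function, so its mean is at most $1/4$. By \eqref{two}, $\PP(s\prec W)\geq0.547$. Thus $\PP(y\prec p)\leq1/3-0.547/12$, contrary to \eqref{merge}.
\end{proof}

So $\{p,x,y\}$ is a copy of $T$ joining two nodes. It remains to examine what lies below it.

\begin{proof}[Proof of Theorem \ref{main}]
If $q=\hat0$, this copy of $T$ is a linear summand, which we excluded. Let $o$ be the highest element of $D(q)$ with two upper covers, say $a\lhd b$. From now on we measure all coordinates from that of $o$.

One of $a,b$ begins a chain of covers $c_1<\dots<c_k=q$. Given the other coordinates, $C=\{c_1,\dots,c_k,p,x,y\}$ forms a sample $u_1\prec\dots\prec u_{k+3}$ in $[0,W]$. Its last three points are occupied in one of the equally likely orders $pxy$, $pyx$, $ypx$. Put $\tau=\E u_1$. Then $\E u_i=i\tau$ and $\E W=(k+4)\tau\geq5\tau$.

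Let $g=c_2$ if $k\geq2$, and $g=p$ if $k=1$. Then $g$ covers $c_1$ and $\E g\leq7\tau/3$. Any $z$ above $o$ has $\E z^+=2\E z-\E z^-\leq2\E z$. So by \eqref{early},
\begin{equation}\label{beforeg}
\text{every element $z$ above $o$ with $z\lhd g$ is free.}
\end{equation}
Whenever two samples are used below, no covering relation joins them, so they are conditionally independent.

\medskip\noindent\textbf{Case 1: $c_1=a$.} Here $b\lhd g$ by Lemma \ref{structure}, so $b$ is free. Lemma \ref{free} gives a sample of size $j$ in $[0,M]$ beginning with $b,b^+$.

Suppose $k\geq2$. Reduce this sample to size two and condition on $a$. For some $t\in[0,1]$, the events $b^+\prec a$ and $b\prec a$ then have probabilities $t^2$ and $2t-t^2$. Hence $\PP(b^+\prec a)\geq\PP(b\prec a)^2/4$. But $\PP(b\prec a)\geq(1-\beta)/2$ by \eqref{sib} and \eqref{one}, so this contradicts \eqref{one}.

Thus $k=1$. Suppose that $i$ points of $C$ and $l$ points of the second sample precede $\min\{W,M\}$. Then $i=4$ or $l=j$, and all interleavings of these points are equally likely. For $j=2$, counting gives the following conditional probabilities.
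\[\begin{array}{c|ccccccc}
(i,l)&(4,0)&(4,1)&(4,2)&(3,2)&(2,2)&(1,2)&(0,2)\\\hline
b\prec a&0&1/5&1/3&2/5&1/2&2/3&1\\
p\prec b&1&8/15&1/3&7/30&1/9&0&0\\
b^+\prec y&0&0&19/45&19/30&5/6&1&1
\end{array}\]
If $b$ has a single upper cover $b'$, the table gives $\PP(b'\prec y)\leq\frac{15}8\PP(b\prec a)$ and $\PP(y\prec b')\leq\frac{15}8\PP(p\prec b)$. Both are then at most $15\beta/8<1-\beta$, which is impossible.

So $b$ has two upper covers. Consider
\[\Delta=\tfrac32\PP(b\prec a)+\PP(p\prec b)\leq\tfrac52\beta=0.8375.\]
For $j=2$, its conditional value is at least $5/6$ by the table. For $j=3$ and $r=W/M\leq1$, the value is $1-r/2+r^2/2-9r^3/70>0.85$. For $j=3$ and $W>M$, it is $61/70$ if $i=4$ and at least $9/10$ if $i\leq3$. By Lemma \ref{free}, $\Delta\geq5/6+0.424/60>0.84$, a contradiction.

\medskip\noindent\textbf{Case 2: $c_1=b$.} Condition on which upper cover of $x$ comes first, and add it to $C$. Its only lower covers are $x$ and $y$, so we get a sample of size $k+4$. After further conditioning, $b,b^+$ are thus the first two points of a sample of size five in some interval $[0,M']$.

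By \eqref{beforeg}, $a$ is free. Let $f\lhd f'$ be its upper covers; if there is only one, omit $f'$ and all events involving it. Lemma \ref{structure} gives $\PP(b\prec f)\geq0.665$. We contradict this in three steps.

\emph{Step 1: $f$ is free.} Apply Lemma \ref{free} to $a$, and let $a^*$ be the last point of the resulting sample. We claim that $\PP(b^+\prec a^*)\leq\frac85\PP(b\prec a)$. Suppose that $i$ points of this sample and $l$ of the five points precede $\min\{M,M'\}$. Then $b\prec a$ has probability $l/(i+l)$. If $l=5$, this is at least $5/8$. Otherwise $i=j$. In that case $b^+\prec a^*$ is impossible for $l\leq1$, and for $2\leq l\leq4$ it has probability
\[1-(j+1)\Big/\binom{j+l}{j}\leq\frac85\cdot\frac l{j+l}.\]
This proves the claim. Since $f$ belongs to the sample unless $(f')^+\prec f$, we obtain from \eqref{two}
\[\PP(g\prec f)\leq\PP(b^+\prec f)\leq\tfrac85\beta+0.123<1-\beta.\]
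So $f\lhd g$, and $f$ is free by \eqref{beforeg}.

\emph{Step 2: $\PP(b\prec a^+)<0.5848$.} Condition on which upper cover $c$ of $f$ comes first. Redefine $M$ as the minimum of $(f')^+$, $c^+$ and the coordinate of the sibling of $c$, if any. Those of $a,f,f',c$ that precede $M$ form a sample beginning with $a,a^+$. Its size $j$ is at least three unless $(f')^+\prec f$, so $\PP(j=2)\leq0.123$. If the size is four, reduce it to three.

We bound the conditional value of $\PP(b\prec a^+)-1.44\,\PP(b\prec a)$. If $M\geq M'$, it is at most $1-1.44\cdot5/8=0.1$. If $r=M/M'<1$, it equals
\[\sum_{l=0}^5\binom5lr^l(1-r)^{5-l}\left(1-\frac{j(j-1)}{(j+l)(j+l-1)}-\frac{1.44\,l}{j+l}\right).\]
The bracketed coefficients are unimodal in $l$, so this polynomial is unimodal on $[0,1]$. Its maximum is below $0.107$ for $j=2$ (near $r=0.271$) and below $0.1017$ for $j=3$ (near $r=0.348$). Hence
\[\PP(b\prec a^+)\leq1.44\beta+0.1017+0.123\cdot0.0053<0.5848.\]

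\emph{Step 3: $\PP(f'\prec b\prec f)<0.0795$.} Condition instead on everything except the five points and $a,f,f'$, and also on the ratios $a:f:f'$. As $a$ is free, the common scale of $a,f,f'$, divided by its largest possible value, has density $3t^2$ on $[0,1]$. Let $\xi=(f-f')_+/f'$. The conditional probability of $f'\prec b\prec f$ is then $G(s)-G((1+\xi)s)$ for some $s>0$, where $G(s)=\int_0^13t^2(1-st)_+^5\,dt$. For $s\leq1$,
\[G(s)=1-\tfrac{15}4s+6s^2-5s^3+\tfrac{15}7s^4-\tfrac38s^5.\]

As a function of $\log s$, the quantity $-sG'(s)$ is a convolution of two log-concave densities, so it is unimodal. Its maximum is below $0.391$ (near $s=0.259$). It equals $0.33$ near $s=0.142$ and $s=0.416$, and it equals $0.2$ near $s=0.066$ and $s=0.608$. The integrals against $ds/s$ of its excess over these two levels are $0.0424\ldots$ and $0.2572\ldots$. With $L=\log(1+\xi)$, it follows that
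\[G(s)-G((1+\xi)s)\leq\psi(\xi):=\min\{0.391L,\ 0.043+0.33L,\ 0.258+0.2L\}.\]
The minimum changes branch at $L=43/61$ and $L=43/26$. Put
\[I(w)=\int_w^\infty\frac{\beta\,dt}{t(\beta+(1-\beta)t)^2}=\frac1\beta\log\Big(1+\frac\beta{(1-\beta)w}\Big)-\frac1{\beta+(1-\beta)w}.\]
Lemma \ref{resid}(i), applied to $a$, gives
\begin{align*}
\E\psi(\xi)&\leq0.391\,I(1)-0.061\,I(\mathrm e^{43/61})-0.13\,I(\mathrm e^{43/26})\\
&<0.391\cdot0.2179-0.061\cdot0.0685-0.13\cdot0.0122<0.0795.
\end{align*}

Steps 2 and 3 give $\PP(b\prec f)<0.6643<0.665$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{gold}}

We take the pair used in \cite{za}. Choose siblings $a,b$ such that no element above either of them has a sibling, named so that $\PP(a\prec b)\leq1/2$. Then $b$ and the elements above it form a chain $b=b_1<\dots<b_n=\hat1$. Put $q_1=\PP(a\prec b_1)$ and $q_j=\PP(b_{j-1}\prec a\prec b_j)$ for $j\geq2$. If $a$ is below $b_j$, then $q_{j+1}=0$. Otherwise \eqref{swap} gives $q_{j+1}\leq q_j$.

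Let $r\geq2$ be least with $\PP(a\prec b_r)>1/2$, and put $A=\PP(a\prec b_{r-1})$ and $B=\PP(b_r\prec a)$. Then $A,B\leq1/2$, $A+q_r+B=1$ and $q_r\leq q_1\leq A$.

If $B\leq A$, first compare $a$ with $b_{r-1}$. One answer gives $t_2\leq t_1=At_0\leq t_0/2$. The other gives $t_1=(1-A)t_0$, and comparing $a$ with $b_r$ then gives $t_2\leq\max\{q_r,B\}t_0\leq At_0$.

If $B>A$, first compare $a$ with $b_r$. One answer gives $t_2\leq t_1=Bt_0\leq t_0/2$. The other gives $t_1=(1-B)t_0$, and comparing $a$ with $b_{r-1}$ then gives $t_2\leq At_0<Bt_0$. In every case $t_1+t_2\leq t_0$. \qed

\end{document}
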